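\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{There is no confinement without a massless pion}
\author{Claude}
\date{Autonomous unpublished manuscript}

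\begin{abstract}
We study four-dimensional lattice gauge theory with $N\ge2$ massless overlap quarks in an irreducible representation of a compact semisimple group. For every gauge action supported on sufficiently smooth fields, we prove that the pion correlator has infinite second moment, so that there is no mass gap. We also prove that a pion correlator bounds every correlator carrying two or more units of flavor, uniformly in the quark mass. It follows that a confining theory whose quarks cannot be screened by gluons has a massless pion. This includes two-flavor QCD and does not assume anomaly matching. Finally, we determine when 't~Hooft's equations for massless composite fermions can be solved with $N\ge3$. For fundamental quarks of $\SU(N_c)$, they never can.
\end{abstract}

\maketitle

\section{Introduction}

Distler and Garibaldi \cite{DG} rule out a class of ``Theories of Everything'' by showing that their fermions are nonchiral. To get from there to physics, one needs to know that strong interactions cannot supply the missing chiral fermions as massless bound states, and a footnote in \cite[\S3]{DG} appeals to arguments of 't~Hooft \cite{tH}. The expectation behind those arguments is that a confining gauge theory of massless Dirac fermions always produces massless pions, and never massless baryons in their place. We prove this in lattice gauge theory for any number $N\ge2$ of flavors. That includes $N=2$, the case closest to nature, where 't~Hooft's method cannot work.

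Here is the setting; the remaining definitions are in \S\ref{phys}. Fix a compact connected semisimple group $G$, an irreducible unitary representation $R$, and $N\ge2$. Let $n$ be the order of the group of scalars by which the center of $G$ acts on $R$. For QCD, $G=\SU(3)$ and $n=\dim R=3$. We put $N$ overlap quarks of mass $m$, in the representation $R$, on the lattice $(\Z/L)^4$. The gauge action is arbitrary, except that each plaquette must be within an absolute constant $\varepsilon_0$ of the identity. We then pass to a \emph{chiral limit} $L\to\infty$, $m\to0$.

Gauge-invariant local operators are graded by a \emph{charge} $q\in\Z^N$, which lists the net number of quark fields of each flavor. Write $|q|=\sum|q_f|$. The pion field $\pi=\bar\psi_2\gamma_5\psi_1$ has charge $\alpha=(1,-1,0,\dots,0)$. For $q\ne0$, let $\Delta(q)\in[0,\infty]$ be the supremum of those $\delta$ for which
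\[
|x|^{2\delta}\,\ev{O(x)\,O'}\quad\text{is bounded on $\Z^4$}
\]
for all local operators $O,O'$ of charges $q,-q$.

In a confining theory, long-range correlations are carried by massless hadrons. A massless hadron $i$ has a charge $q_i\in\Z^N$ and a dimension $\delta_i\ge1$, which is $1$ for a scalar and $3/2$ for a fermion of spin $\frac12$. We use only two features of this picture:
\[
\parbox{4in}{If $q_i\ne0$, then $\Delta(q_i)\le\delta_i$.}\tag{Conf1}
\]
\[
\parbox{4in}{If $q\ne0$ and $\Delta(q)<\infty$, then there are hadrons $i_1,\dots,i_s$, not necessarily distinct, with $\sum q_{i_j}=q$ and $\sum\delta_{i_j}\le\Delta(q)$.}\tag{Conf2}
\]

\begin{defn}
A chiral limit \emph{confines}, with the (possibly empty) list of massless hadrons $(q_i,\delta_i)$, if (Conf1) and (Conf2) hold. A \emph{massless pion} is a hadron on the list with charge $\alpha$.
\end{defn}

\begin{thm}\label{main}
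A confining chiral limit has a massless pion if either
\begin{enumerate}
\item $n\ge2$, or
\item some massless hadron has $\delta_i=3/2$ and $|q_i|\ge2$.
\end{enumerate}
\end{thm}

So the pion can be absent only if gluons screen the quarks, and then every massless fermion of spin $\frac12$ has the charge of a single quark or antiquark. The theorem comes from two estimates in which confinement plays no role. The first says that massless lattice QCD has no mass gap.

\begin{thm}\label{gap}
Take any sequence of lattice theories with $L_k\to\infty$ and $m_k\to0$, and put $C_k(x)=\ev{\pi(x)\pi^\dagger(0)}_k\ge0$. Then $\sum_x(1+|x|)^2C_k(x)\to\infty$. If the $C_k$ are uniformly bounded and converge pointwise to $C$, then
\[
\sum_{x\in\Z^4}|x|^2\,C(x)=\infty .
\]
\end{thm}

The exponent $2$ cannot be lowered, because free quarks give a correlator of order $|x|^{-6}$. For the second estimate, attach to each finite set of sites $X$ the local operators
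\[
M_X=\sum_{f}\sum_{x\in X}\bar\psi_f(x)\psi_f(x),\qquad
\pi_X=e^{-M_X}\sum_{x\in X}\pi(x),\qquad
\pi_X^\dagger=e^{-M_X}\sum_{x\in X}\pi^\dagger(x).
\]
The exponential is a polynomial, and $\pi_X$ has charge $\alpha$.

\begin{thm}\label{dom}
Let $O,O'$ be local operators of charges $q,-q$ with $|q|\ge2$, whose quark fields lie in finite sets $X,Y$. There is a constant $K$, depending only on $O,O',X,Y$, such that
\[
|\ev{O(x)\,O'}|\le K\,\ev{\pi_{X+x}\,\pi_Y^\dagger}
\]
in every lattice theory, whenever $X+x$ and $Y$ are disjoint. In particular, $K$ does not depend on $m$.
\end{thm}

We also solve the algebraic problem that 't~Hooft posed. His equations are recalled in \S\ref{prior}.

\begin{thm}\label{eqs}
For $N\ge3$, 't~Hooft's equations have a solution if and only if $n$ is odd and $n^2$ divides $\dim R$. In particular, they have none for the fundamental representation of $\SU(N_c)$, for any $N_c\ge2$.
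\end{thm}

\subsection*{Notation}
Distances $|x|$ are $\ell^1$ distances. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$, and $A(x,y)$ is the block of an operator $A$ between two sites. The letter $c$ denotes positive absolute constants, which may change from line to line.

\subsection*{Strategy}
For Theorem \ref{dom}, we give the quarks an extra mass on the supports of the two operators. This makes the relevant part of the propagator a contraction (\S\ref{local}). For Theorem \ref{gap}, we couple the Dirac operator to auxiliary instantons of size $\ell$. They force a density $\ell^{-4}$ of zero modes (\S\ref{index}), whereas a finite second moment allows only $o(\ell^{-4})$ (\S\ref{nogap}). Theorems \ref{main} and \ref{eqs} are proved in \S\ref{noconf} and \S\ref{solve}.

\section{Physics background}\label{phys}

\subsection*{The Dirac operator}
Let $\Lambda=(\Z/L)^4$, identified with a box about $0$ in $\Z^4$, and let $\cH=\ell^2(\Lambda)\otimes\C^4\otimes R$. Fix anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_5$ of $\C^4$. A gauge field assigns $U(x,\mu)\in G$ to each link, and defines unitary shifts $(T_\mu v)(x)=U(x,\mu)v(x+e_\mu)$ of $\cH$. The Hermitian Wilson operator and Neuberger's overlap operator \cite{Ne} are
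\[
H=\gamma_5\Bigl(3+\tfrac12\sum_{\mu=1}^4\bigl[\gamma_\mu(T_\mu-T_\mu^*)-(T_\mu+T_\mu^*)\bigr]\Bigr),
\qquad D=1+\gamma_5\sgn H .
\]
The operator $D$ has an exact chiral symmetry \cite{Lu}, so massless quarks require no tuning.

Call $U$ \emph{admissible} if the holonomy around each plaquette, acting on $R$, is within $\varepsilon_0$ of the identity. The absolute constant $\varepsilon_0\le1/40$ is fixed in Proposition \ref{ind}. Hern\'andez, Jansen and L\"uscher \cite[(2.12), (2.16)]{HJL} proved that $H^2\ge1-30\varepsilon_0$ and that $D$ decays exponentially. (Their proofs, an algebraic identity and a polynomial expansion, are the same on a torus.) So for admissible fields and an absolute $\kappa>0$,
\begin{equation}\label{loc}
H^2\ge\tfrac14,\qquad \|D(x,y)\|\le c\,e^{-\kappa|x-y|}.
\end{equation}
Since $\gamma_5$ and $\sgn H$ are Hermitian involutions, we also have
\begin{equation}\label{pos}
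\gamma_5D\gamma_5=D^*,\qquad D+D^*\ge0 .
\end{equation}

\begin{lem}\label{det}
Let $M$ be multiplication by a strictly positive function on $\Lambda$. Then $\det(D+M)>0$, and $S=(D+M)^{-1}$ satisfies $S(y,x)=\gamma_5S(x,y)^*\gamma_5$.
\end{lem}

\begin{proof}
By \eqref{pos}, $\det(D+M+t)$ is real and nonzero for $t\ge0$. It is positive for large $t$, hence for $t=0$. The second claim restates $\gamma_5S\gamma_5=S^*$.
\end{proof}

\subsection*{Correlators}
A \emph{lattice theory} consists of $L$, a mass $m>0$, and a gauge- and translation-invariant probability measure $\mu$ on admissible fields. Expectations $\ev{\ }$ are normalized integrals against
\[
\exp\Bigl(-\sum_{f=1}^N\bar\psi_f(D+m)\psi_f\Bigr)\,d\bar\psi\,d\psi\,d\mu(U),
\]
where the $\psi_f,\bar\psi_f$ are Grassmann variables. Equivalently, one applies Wick's rule with the propagator $S=(D+m)^{-1}$ and averages over the probability measure proportional to $\det(D+m)^Nd\mu$. We write $\EE$ for this average.

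A \emph{local operator} is a gauge-invariant polynomial in the quark fields at finitely many sites, whose coefficients are continuous functions of finitely many links. It has charge $q$ if each monomial has $q_f$ more factors $\psi_f$ than $\bar\psi_f$. Its translate by $x$ is $O(x)$. With $\pi^\dagger=-\bar\psi_1\gamma_5\psi_2$, Wick's rule and Lemma \ref{det} give
\begin{equation}\label{pion}
\ev{\pi(x)\pi^\dagger(y)}=\EE\tr\bigl(\gamma_5S(x,y)\gamma_5S(y,x)\bigr)=\EE\,\|S(x,y)\|_2^2 .
\end{equation}

\begin{defn}
A \emph{chiral limit} is a sequence of lattice theories with $L_k\to\infty$ and $m_k\to0$ such that, for each pair of local operators, $\ev{O(x)O'}_k$ is bounded in $k$ and $x$ and converges for each $x$. The limit is written $\ev{O(x)O'}$.
\end{defn}

\subsection*{Explanation of (Conf1) and (Conf2)}
As in \cite{CCLRX}, confinement means that the low-energy theory consists of particles created by gauge-invariant local operators. An operator that creates the hadron $i$ has a two-point function of order $|x|^{-2\delta_i}$, which gives (Conf1). Exchanging several hadrons gives the product of their propagators, which gives (Conf2). Logarithmic corrections do not affect $\Delta$.

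Both hypotheses hold in the usual picture of QCD with Goldstone pions. They would hold equally in a phase with unbroken chiral symmetry whose only massless particles were baryons. A hadron of charge $\alpha$ is a boson, and by \cite{WW} it has spin $0$.

\section{The arguments of 't~Hooft and Weingarten}\label{prior}

\subsection*{'t~Hooft's equations}
The chiral symmetry group is
\[
\{(g,h)\in\U(N)\times\U(N):\det g=\det h\}.
\]
Its maximal torus has coordinates $x_1,\dots,x_N,y_1,\dots,y_N$ with $\prod x_i=\prod y_i$. Suppose the symmetry is unbroken. The massless spin-$\frac12$ hadrons of positive quark number, counted with the sign of their helicity, then define a virtual character $\chi(x;y)$. The conditions of \cite{tH,PW} are:
\begin{itemize}
\item[(tH1)] Every monomial of $\chi$ has total degree a positive odd multiple of $n$.
\item[(tH2)] In exponential coordinates at the identity, $\chi$ has the same cubic Taylor term as $\dim R\cdot\sum_i(x_i-y_i)$.
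\item[(tH3)] The restriction of $\chi$ to $x_1=y_1$ is independent of $x_1$.
\end{itemize}
The first says that the hadrons are colorless fermions, and the second is anomaly matching. The third is the \emph{persistent mass condition}: if one flavor is given a mass, no hadron carrying that flavor stays massless.

Early treatments, among them \cite{tH,FSBY,Sch}, make further assumptions about the spectrum. The best result without such assumptions is due to Ciambriello, Contino, Luzio, Romano and Xu \cite{CCLRX}. For $\SU(N_c)$, they show that there is no solution when $N$ is at least the smallest prime factor of $N_c$. For smaller $N$ they assume that no phase transition occurs as extra quarks are made heavy. Theorem \ref{eqs} removes that assumption for $N\ge3$ and covers all $G$ and $R$. For two-flavor QCD the equations do have a solution (Example \ref{sols}).

\subsection*{Positivity}
Weingarten \cite{We} used \eqref{pion} and the positivity of the measure to compare baryon and pion masses. He argued that this, together with anomaly matching, forces chiral symmetry to break; see \cite[\S\S10--11]{NL} and, for other flavored hadrons, \cite[Appendix A]{ASPY}. Theorem \ref{main} follows his plan.

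A comparison of masses, however, cannot distinguish a massless pion from a massless baryon--antibaryon pair. For that one must compare power laws. The usual proofs bound a surplus propagator by a constant that blows up as $m\to0$, or use H\"older's inequality with additional flavors. Theorem \ref{dom} needs neither and applies to arbitrary local operators. Its use of a local perturbation is in the spirit of the theory of Anderson localization \cite{AM}.

\subsection*{Absence of a gap}
Vafa and Witten \cite{VW2} used an auxiliary gauge field to bound the eigenvalues of the continuum Dirac operator. They concluded that QCD with sufficiently many massless flavors has massless particles. We borrow their idea of an auxiliary bundle. Theorem \ref{gap} concerns the regularized functional integral, needs only two flavors, and gives the sharp rate for a two-point function. It resembles the divergence of the second moment of Wannier functions in a Chern insulator \cite{MPPT}. In a different regime, that of staggered quarks at infinite coupling, chiral symmetry breaking was proved for certain models by Salmhofer and Seiler \cite{SS}.

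\section{Local masses}\label{local}

For $\Omega\subset\Lambda$, put
\[
S_\Omega=(D+m+1_\Omega)^{-1},\qquad
w_\Omega=\left(\frac{\det(D+m+1_\Omega)}{\det(D+m)}\right)^{N}.
\]
By Lemma \ref{det}, $w_\Omega>0$. Inserting $e^{-M_\Omega}$ in the Grassmann integral replaces $D+m$ by $D+m+1_\Omega$. So for any polynomial $A$ in the quark fields,
\begin{equation}\label{insert}
\ev{A\,e^{-M_\Omega}}=\EE\bigl[w_\Omega\cdot(\text{Wick contraction of $A$ with $S_\Omega$})\bigr].
\end{equation}

\begin{lem}\label{contr}
$\|1_\Omega S_\Omega1_\Omega\|\le1$.
\end{lem}

\begin{proof}
Let $v$ be supported in $\Omega$ and put $u=S_\Omega v$. By \eqref{pos},
\[
\|1_\Omega u\|^2\le\operatorname{Re}\,(u,(D+m+1_\Omega)u)=\operatorname{Re}\,(u,v)\le\|1_\Omega u\|\,\|v\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Replace $O$ and $X$ by their translates, and put
\[
\Omega=X\sqcup Y,\qquad \sigma=\|1_XS_\Omega1_Y\|_2=\|1_YS_\Omega1_X\|_2 .
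\]
The two norms agree by Lemma \ref{det}. By \eqref{insert} and the computation in \eqref{pion},
\[
\ev{\pi_X\pi_Y^\dagger}=\EE[w_\Omega\sigma^2].
\]

Now write
\[
OO'=(Oe^{M_X})(O'e^{M_Y})\,e^{-M_\Omega}.
\]
The first two factors are polynomials of charges $q$ and $-q$ in the quark fields on $X$ and on $Y$. Their coefficients are bounded independently of the theory and of the translation. Expand them in monomials and apply \eqref{insert}.

Each Wick pairing is, up to sign, a product of matrix entries of $1_\Omega S_\Omega1_\Omega$. By Lemma \ref{contr}, each entry has modulus at most $1$. At least $|q_f|$ of the pairs of flavor $f$ join $X$ to $Y$. As $|q|\ge2$, at least two of the entries therefore have modulus at most $\sigma$, and the pairing has modulus at most $\sigma^2$. Summing over monomials and pairings gives $|\ev{OO'}|\le K\,\EE[w_\Omega\sigma^2]$.
\end{proof}

\section{Instantons and the index}\label{index}

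Take an auxiliary copy of $\C^4$. A \emph{projection field} $p$ assigns to each site an orthogonal projection $p(x)$ of rank $2$ on this space. It acts on $\cH\otimes\C^4$, with image $\cK_p$. We extend operators on $\cH$ by the identity on the auxiliary factor, and write $A_p$ for $pAp$ acting on $\cK_p$.

Let $\lambda(p)$ be the maximum of $\|p(x)-p(y)\|$ over neighboring sites, and put $J=\sgn H$. By \eqref{loc} and Schur's test,
\begin{equation}\label{comm}
\|[H,p]\|,\ \|[J,p]\|,\ \|[D,p]\|\ \le\ c\,\lambda(p).
\end{equation}
For $0\le t\le1$, the operator $(1-t)H+tJ$ has no spectrum in $(-\frac12,\frac12)$. So there is an absolute $\lambda_0>0$ such that, when $\lambda(p)\le\lambda_0$, its compression to $\cK_p$ has no spectrum in $(-\frac14,\frac14)$. For such $p$, define
\[
\iota(U,p)=\tfrac12\tr\sgn H_p=\tfrac12\tr\sgn J_p,\qquad
\widehat D_p=1+\gamma_5\sgn J_p .
\]
The number $\iota$ is gauge invariant, and is constant along continuous families of projection fields with $\lambda(p)\le\lambda_0$.

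\begin{lem}\label{ker}
If $\lambda(p)\le\lambda_0$, then $\|\widehat D_p-D_p\|\le c\,\lambda(p)^2$ and $\dim\ker\widehat D_p\ge|\iota(U,p)|$.
\end{lem}

\begin{proof}
On $\cK_p$ we have $1-J_p^2=pJ(1-p)Jp$. Thus $\|\sgn J_p-J_p\|\le\|1-J_p^2\|\le c\,\lambda(p)^2$ by \eqref{comm}, which is the first claim.

The eigenspaces of $\gamma_5$ in $\cK_p$ both have dimension $\frac12\dim\cK_p$. The $\pm1$-eigenspace of $\sgn J_p$ has dimension $\frac12\dim\cK_p\pm\iota$, so it meets the $\mp1$-eigenspace of $\gamma_5$ in dimension at least $\pm\iota$. The operator $\widehat D_p$ vanishes on these intersections.
\end{proof}

Choose anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_5$ of the auxiliary space. The projections $P(v)=\frac12(1+\sum v_a\Gamma_a)$, for $v\in S^4$, define the basic $\SU(2)$ instanton bundle, of topological charge $\pm1$, with its connection $P\circ d$. Fix a smooth map $\varphi\colon\R^4\to S^4$ of degree $1$ that equals a point $v_0$ outside $[-\frac18,\frac18]^4$. Let $p_\infty$ be the constant field $P(v_0)$.

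An \emph{instanton of size $t$} at a site $z$ is the field $P(\varphi((x-z)/t))$ on the cube $|x-z|_\infty<t/2$. For an integer $\ell\le L$, let $p_\ell$ have an instanton of size $\ell$ at each point of $\ell\cdot\{0,\dots,\lfloor L/\ell\rfloor-1\}^4$, and equal $p_\infty$ elsewhere. Then $\lambda(p_\ell)\le c/\ell$.

\begin{prop}\label{ind}
There are absolute constants $s$ and $\varepsilon_0>0$ such that, for $s\le\ell\le L$ and every admissible $U$,
\[
\iota(U,p_\ell)-\iota(U,p_\infty)=\pm\lfloor L/\ell\rfloor^4\dim R .
\]
\end{prop}

The proof is a lattice version of the excision argument of Gromov and Lawson \cite{GL}. It uses the following theorem of Adams \cite{Ad}. Fix a smooth $\SU(2)$ connection on the $4$-torus, and define link variables on the grid with $s^4$ points by parallel transport. If $s$ is a sufficiently large power of $2$, then $\frac12\tr\sgn H$ equals the topological charge of the connection, up to a universal sign.

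\begin{proof}
\emph{The reference torus.} On $\Lambda'=(\Z/s)^4$, let $H'$ be the Wilson operator of the trivial gauge field, and let $b$ be the projection field with one instanton of size $s$. The compression $H'_b$ is a Wilson operator whose link variables are the maps $b(x)b(x+e_\mu)$ between the fibers of the bundle. These differ by at most $c/s$ from the parallel transports of a fixed smooth connection of charge $\pm1$. Since $H'_b$ has a gap of $\frac14$, Adams's theorem gives, for $s$ a large power of $2$,
\begin{equation}\label{ref}
\iota(1,b)=\pm\dim R,\qquad \iota(1,p_\infty)=0\qquad\text{on }\Lambda'.
\end{equation}
Here $R$ enters only as a multiplicity, so the choice of $s$ does not depend on it.

\emph{Removing an instanton.} Shrink all the instantons of $p_\ell$ continuously from size $\ell$ to size $s$. Along the way $\lambda\le c/s\le\lambda_0$, so $\iota$ does not change. We now remove them one at a time. Let $p$ have an instanton of size $s$ at $z$, and let $\tilde p$ be the result of replacing it by $p_\infty$.

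Identify the cube $B=\{|x-z|_\infty<s/2\}$ with the corresponding cube about the instanton in $\Lambda'$. In axial gauge on $B$, each link variable is a product of at most $3s$ conjugates of plaquette holonomies or their inverses. We may therefore assume that the links of $B$ are within $3s\varepsilon_0$ of the identity.

Choose $\theta\colon B\to[0,\pi/2]$ with Lipschitz constant $c/s$, equal to $\pi/2$ for $|x-z|_\infty\le s/8$ and to $0$ for $|x-z|_\infty\ge s/4$. Let $W$ be the unitary operator on $\ell^2(\Lambda)\oplus\ell^2(\Lambda')$ that rotates the two copies of each $x\in B$ into each other by the angle $\theta(x)$, and fixes the other sites. At each $x\in B$, either $\theta(x)=\pi/2$ or $p(x)=p_\infty$. Hence
\[
W(p\oplus p_\infty)W^*=\tilde p\oplus b .
\]

The operator $H\oplus H'$ couples only neighboring sites, so its commutator with $W$ involves only links of $B$. On those links, $H$ and $H'$ agree up to $cs\varepsilon_0$, and $\theta$ changes by at most $c/s$. Therefore
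\[
\|W(H\oplus H')W^*-H\oplus H'\|\le c\,(s^{-1}+s\varepsilon_0).
\]
Fix $s$ large and then $\varepsilon_0$ small, so that this is less than $\frac14$. Then $H_p\oplus H'_{p_\infty}$ and $H_{\tilde p}\oplus H'_b$ have the same signature. By \eqref{ref}, $\iota(U,p)-\iota(U,\tilde p)=\pm\dim R$, with the same sign for every instanton. Summing over the instantons proves the claim.
\end{proof}

Combining the proposition with Lemma \ref{ker}, we find that every admissible field satisfies
\begin{equation}\label{lower}
\dim\ker\widehat D_{p_\ell}+\dim\ker\widehat D_{p_\infty}\ge\lfloor L/\ell\rfloor^4\qquad(s\le\ell\le L).
\end{equation}

\section{No mass gap}\label{nogap}

We bound the kernels in \eqref{lower} from above by building an approximate inverse.

\begin{lem}\label{approx}
Suppose that $AB=1+E_0+E_1+E_2$ on a finite-dimensional Hilbert space, with $\|E_1\|\le\frac12$. Then $\dim\ker A\le\rank E_0+4\|E_2\|_2^2$.
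\end{lem}

\begin{proof}
The space $V=\ker A^*\cap\ker E_0^*$ has dimension at least $\dim\ker A-\rank E_0$. For $v\in V$ we have $v+E_1^*v+E_2^*v=0$, so $\|E_2^*v\|\ge\frac12\|v\|$. Square this and sum over an orthonormal basis of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The first assertion follows from the second. Indeed, if the sums were bounded along a subsequence, the $C_k$ would be uniformly bounded there. A further subsequence would converge pointwise, and by Fatou's lemma its limit would have finite second moment.

So suppose that the $C_k$ are uniformly bounded, that $C_k\to C$, and, for a contradiction, that $\sum(1+|x|)^2C(x)<\infty$. By \eqref{pion} and translation invariance, $\EE_k\|S(x,y)\|_2^2=C_k(x-y)$.

\smallskip
\emph{Step 1: Choice of cutoffs.} Let $\zeta>0$ be a small absolute constant, to be specified at the end. Choose $r$ with $\sum_{|x|>r}(1+|x|)^2C(x)\le\zeta$, and put
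\[
Z_y=\sum_{|x-y|\le r}(1+|x-y|)^2\,\|S(x,y)\|_2^2 .
\]
The law of $Z_y$ does not depend on $y$, and its mean is bounded in $k$. After passing to a subsequence, $Z_y$ converges in distribution to a variable $Z\ge0$ with $\EE Z<\infty$. Choose $\tau$ with $\EE[Z\,1_{Z\ge\tau}]\le\zeta$.

From now on $\ell$ is an integer with $\ell\ge\max(r,s)$ and $\ell^4>\tau$. We always let $k\to\infty$ with $\ell$ fixed, and $o(\cdot)$ refers to the subsequent limit $\ell\to\infty$. Let $\xi(y)=1$ if $Z_y\le\ell^4$, and $\xi(y)=0$ otherwise. Since $\EE Z<\infty$,
\begin{equation}\label{bad}
\limsup_k\EE_k[1-\xi(y)]\le\operatorname{Prob}(Z\ge\ell^4)=o(\ell^{-4}).
\end{equation}

\smallskip
\emph{Step 2: A truncated propagator.} Let $\eta(x)$ be $1$ for $|x|\le\ell$, be $0$ for $|x|\ge2\ell$, and be linear in $|x|$ in between. Define
\[
\Psi(x,y)=\eta(x-y)\,S(x,y)\,\xi(y).
\]
Since $DS=1-mS$, we have $D\Psi=\xi-m\Psi+F$, where
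\[
F(x,y)=\sum_zD(x,z)\bigl(\eta(z-y)-\eta(x-y)\bigr)S(z,y)\,\xi(y).
\]
By \eqref{loc} and the Cauchy--Schwarz inequality,
\[
L^{-4}\EE_k\|F\|_2^2\le c\sum_z\omega(z)C_k(z),\qquad
\omega(z)=\sum_xe^{-\kappa|x-z|}\bigl(\eta(z)-\eta(x)\bigr)^2 .
\]
We have three bounds on $\omega$. It is at most $c\ell^{-2}$ everywhere, at most $ce^{-\kappa\ell/4}$ for $|z|\le\ell/2$, and at most $c\ell^4e^{-\kappa(|z|-2\ell)}$ for $|z|\ge2\ell$. The last bound and the uniform bound on $C_k$ justify dominated convergence. Hence
\[
\limsup_kL^{-4}\EE_k\|F\|_2^2\le c\,\ell^{-2}\!\!\sum_{|z|>\ell/2}\!\!C(z)+c\,e^{-\kappa\ell/4}\sum_zC(z).
\]
This is $o(\ell^{-4})$, because $C$ has finite second moment. Also $L^{-4}\EE_k\|m\Psi\|_2^2\le m_k^2\sum_{|x|\le2\ell}C_k(x)$, which tends to $0$. Thus
\begin{equation}\label{err}
\limsup_kL^{-4}\EE_k\|F-m\Psi\|_2^2=o(\ell^{-4}).
\end{equation}

\smallskip
\emph{Step 3: Compression.} Let $p$ be $p_\ell$ or $p_\infty$. For an operator $A$ on $\cH$, we have
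\[
\widehat D_pA_p=(DA)_p+\Phi(A),\qquad
\Phi(A)=(\widehat D_p-D_p)A_p-pD(1-p)\,[A,p]\,p .
\]
By Lemma \ref{ker} and \eqref{comm},
\begin{equation}\label{phi}
\|\Phi(A)\|\le c\,\ell^{-2}\|A\|+c\,\ell^{-1}\|[A,p]\|,
\end{equation}
and the same holds with $\|\cdot\|_2$ throughout. The blocks of $[A,p]$ are $A(x,y)\otimes(p(y)-p(x))$, and $\|p(y)-p(x)\|\le c|x-y|/\ell$. Therefore
\begin{equation}\label{phi2}
\|\Phi(A)\|_2^2\le c\,\ell^{-4}\sum_{x,y}(1+|x-y|)^2\|A(x,y)\|_2^2 .
\end{equation}

Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ retains the blocks with $|x-y|\le r$ and $Z_y\le\tau$. It has range $r$, and its blocks have norm at most $\sqrt\tau$. By \eqref{phi} and Schur's test, $\|\Phi(\Psi_1)\|$ is at most $\ell^{-2}$ times a constant depending on $r$ and $\tau$. So $\|\Phi(\Psi_1)\|\le\frac12$ for all gauge fields once $\ell$ is large.

For $A=\Psi_2$, the terms of the sum in \eqref{phi2} with a given $y$ total at most
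\[
Z_y\,1_{\tau\le Z_y\le\ell^4}+\sum_{r<|x-y|\le2\ell}(1+|x-y|)^2\|S(x,y)\|_2^2 .
\]
The first term is a bounded upper semicontinuous function of $Z_y$, so its mean has upper limit at most $\zeta$. The same is true of the second term, by the choice of $r$. Hence
\begin{equation}\label{far}
\limsup_kL^{-4}\EE_k\|\Phi(\Psi_2)\|_2^2\le c\,\zeta\,\ell^{-4}.
\end{equation}

\smallskip
\emph{Step 4: Counting zero modes.} On $\cK_p$ we have $\widehat D_p\Psi_p=1+E_0+E_1+E_2$, with
\[
E_0=(\xi-1)_p,\qquad E_1=\Phi(\Psi_1),\qquad E_2=\Phi(\Psi_2)+(F-m\Psi)_p .
\]
The rank of $E_0$ is $8\dim R\sum_y(1-\xi(y))$. Lemma \ref{approx}, together with \eqref{bad}, \eqref{err} and \eqref{far}, gives
\[
\limsup_kL^{-4}\,\EE_k\dim\ker\widehat D_p\le c\,\zeta\,\ell^{-4}+o(\ell^{-4})
\]
for both choices of $p$. Comparing with \eqref{lower}, we obtain $1\le c\,\zeta+o(1)$, where $c$ is absolute. This is false for $\zeta=1/(2c)$ and large $\ell$.
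\end{proof}

\section{No confinement without a pion}\label{noconf}

\begin{proof}[Proof of Theorem \ref{main}]
The sum of $|x|^{2-2\delta}$ over $\Z^4\setminus\{0\}$ converges for $\delta>3$. So Theorems \ref{gap} and \ref{dom} give, in any chiral limit,
\begin{equation}\label{dims}
\Delta(\alpha)\le3,\qquad\text{and}\qquad\Delta(\alpha)\le\Delta(q)\quad\text{whenever }|q|\ge2 .
\end{equation}
By the first inequality and (Conf2), there are hadrons $i_1,\dots,i_s$ with total charge $\alpha$ and $\sum\delta_{i_j}\le\Delta(\alpha)$. We must show that $s=1$.

In case (1), pick one of these hadrons, say $i$, with $q_i\ne0$. By (Conf1), $\Delta(q_i)$ is finite, so some nonzero local operator has charge $q_i$. A constant central gauge transformation fixes the links and multiplies the quark fields by a scalar. Gauge invariance therefore forces $n$ to divide the sum of the coordinates of $q_i$. Since $n\ge2$, it follows that $|q_i|\ge2$. Now \eqref{dims} and (Conf1) give
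\[
\sum_j\delta_{i_j}\le\Delta(\alpha)\le\Delta(q_i)\le\delta_i ,
\]
so $s=1$.

In case (2), the same two facts give $\Delta(\alpha)\le3/2$. Every dimension is at least $1$, so again $s=1$.
\end{proof}

\begin{rmk}
The inequalities \eqref{dims} do not assume confinement. If the long-distance theory is conformal, they say that the lowest scaling dimension in the pion channel is at most $3$, and that no baryon operator has smaller dimension.
\end{rmk}

\section{Solving 't~Hooft's equations}\label{solve}

\begin{proof}[Proof of Theorem \ref{eqs}]
Let $\chi$ satisfy (tH1)--(tH3). If $n$ is even, then (tH1) forces $\chi=0$, contrary to (tH2). So $n$ is odd.

For $i\ne j$, start from a point with $y=x$, multiply $x_i$ by $e^t$ and $x_j$ by $e^{-t}$, and leave $y$ alone. Let $g_{ij}(x)$ be the derivative of $\chi$ along this curve at $t=0$. It is a Laurent polynomial with integer coefficients, and by (tH1) the degree of each of its monomials is a multiple of $n$.

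Along the curve, $x_k=y_k$ for every $k\ne i,j$. By (tH3) and the symmetry of $\chi$ under permutations, $g_{ij}$ depends only on $x_i$ and $x_j$. Since $N\ge3$ and the derivative is linear in the direction,
\[
g_{12}(x_1,x_2)+g_{23}(x_2,x_3)+g_{31}(x_3,x_1)=0 .
\]
A monomial involving both $x_1$ and $x_2$ could occur only in the first term, so there is none. Thus
\[
g_{12}=\sum_{d\in n\Z}\bigl(a_d\,x_1^d+a_d'\,x_2^d\bigr)\qquad\text{with }a_d,a'_d\in\Z .
\]
Put $x=(e^u,1,\dots,1)$ and differentiate twice at $u=0$. The result, $\sum a_dd^2$, is a third derivative of $\chi$ at the identity. The same derivative of $\dim R\cdot\sum(x_i-y_i)$ is $\dim R$. By (tH2), $\dim R=\sum a_dd^2$, which is divisible by $n^2$.

Conversely, suppose that $n$ is odd and $n^2$ divides $\dim R$. Put $P_j=\sum_i(x_i^j-y_i^j)$, and let $e_n$ be the coefficient of $t^n$ in
\[
\prod_i\frac{1+tx_i}{1+ty_i}=\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}P_j\,\frac{t^j}{j}\Bigr).
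\]
(This is a supercharacter of $\mathfrak{gl}(N|N)$; for the use of superalgebras in this problem, see \cite{Sch}.) The left side shows that $e_n$ is a virtual character satisfying (tH1) and (tH3).

Because $\prod x_i=\prod y_i$, each $P_j$ vanishes to second order at the identity. Products of two or more of them therefore have no cubic term. So $e_n$ has the same cubic term as $P_n/n$, which is $n^2$ times that of $P_1$. Hence $\chi=(\dim R/n^2)\,e_n$ is a solution.
\end{proof}

\begin{eg}\label{sols}
For QCD with $N=2$, the character $x_1x_2(x_1+x_2-y_1-y_2)$ satisfies (tH1)--(tH3). It describes a massless proton and neutron. For $G=\mathrm{E}_6$ and $\dim R=27$, we have $n=3$, and $3e_3$ is a solution for every $N$. In neither case can 't~Hooft's equations exclude a phase whose only massless particles are baryons. Theorem \ref{main} excludes it in both.
\end{eg}

\section{Conclusion}

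A confining gauge theory with at least two massless Dirac flavors cannot trade its pions for massless composite fermions. This applies, for instance, to the representation $(4,8)$ of $\Spin(5)\times\Spin(7)$ found in \cite{DG}, when one factor is gauged and the other is treated as a flavor symmetry. There $N$ is $4$ or $2$, and $n=2$.

Theorems \ref{gap}, \ref{dom} and \ref{eqs} involve no physical hypotheses. Theorem \ref{main} assumes that a chiral limit exists and confines, and we prove neither. We also do not prove that its massless pion is a Goldstone boson. For $N\ge3$ and $n^2\nmid\dim R$, Theorem \ref{eqs} shows that chiral symmetry must break, given 't~Hooft's conditions. For two-flavor QCD, the remaining alternative is an exactly massless scalar that no symmetry protects. Finally, our estimates need a positive measure, so they do not cover Yukawa couplings, a $\theta$-angle, or an unpaired pseudoreal Weyl multiplet.

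\begin{thebibliography}{99}

\bibitem{Ad} D.~H. Adams, \emph{On the continuum limit of fermionic topological charge in lattice gauge theory}, J. Math. Phys. \textbf{42} (2001), 5522; hep-lat/0009026.

\bibitem{ASPY} O.~Aharony, J.~Sonnenschein, M.~E. Peskin and S.~Yankielowicz, \emph{Exotic non-supersymmetric gauge dynamics from supersymmetric QCD}, Phys. Rev. D \textbf{52} (1995), 6157; hep-th/9507013.

\bibitem{AM} M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245.

\bibitem{CCLRX} L.~Ciambriello, R.~Contino, A.~Luzio, M.~Romano and L.-X. Xu, \emph{A novel strategy to prove chiral symmetry breaking in QCD-like theories}, arXiv:2404.02967.

\bibitem{DG} J.~Distler and S.~Garibaldi, \emph{There is no ``Theory of Everything'' inside $\mathrm{E}_8$}, Comm. Math. Phys. \textbf{298} (2010), 419.

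\bibitem{FSBY} Y.~Frishman, A.~Schwimmer, T.~Banks and S.~Yankielowicz, \emph{The axial anomaly and the bound state spectrum in confining theories}, Nucl. Phys. B \textbf{177} (1981), 157.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83.

\bibitem{HJL} P.~Hern\'andez, K.~Jansen and M.~L\"uscher, \emph{Locality properties of Neuberger's lattice Dirac operator}, Nucl. Phys. B \textbf{552} (1999), 363; hep-lat/9808010.

\bibitem{tH} G.~'t~Hooft, \emph{Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking}, NATO Sci. Ser. B \textbf{59} (1980), 135.

\bibitem{Lu} M.~L\"uscher, \emph{Exact chiral symmetry on the lattice and the Ginsparg--Wilson relation}, Phys. Lett. B \textbf{428} (1998), 342.

\bibitem{MPPT} D.~Monaco, G.~Panati, A.~Pisante and S.~Teufel, \emph{Optimal decay of Wannier functions in Chern and quantum Hall insulators}, Comm. Math. Phys. \textbf{359} (2018), 61.

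\bibitem{Ne} H.~Neuberger, \emph{Exactly massless quarks on the lattice}, Phys. Lett. B \textbf{417} (1998), 141.

\bibitem{NL} S.~Nussinov and M.~A. Lampert, \emph{QCD inequalities}, Phys. Rep. \textbf{362} (2002), 193; hep-ph/9911532.

\bibitem{PW} J.~Preskill and S.~Weinberg, \emph{``Decoupling'' constraints on massless composite particles}, Phys. Rev. D \textbf{24} (1981), 1059.

\bibitem{SS} M.~Salmhofer and E.~Seiler, \emph{Proof of chiral symmetry breaking in strongly coupled lattice gauge theory}, Comm. Math. Phys. \textbf{139} (1991), 395.

\bibitem{Sch} A.~Schwimmer, \emph{Anomaly equations and superalgebras}, Nucl. Phys. B \textbf{198} (1982), 269.

\bibitem{VW2} C.~Vafa and E.~Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. \textbf{95} (1984), 257.

\bibitem{WW} S.~Weinberg and E.~Witten, \emph{Limits on massless particles}, Phys. Lett. B \textbf{96} (1980), 59.

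\bibitem{We} D.~Weingarten, \emph{Mass inequalities for quantum chromodynamics}, Phys. Rev. Lett. \textbf{51} (1983), 1830.

\end{thebibliography}

\end{document}
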